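\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\esg}{\mathscr E}

\begin{document}

\title{Defining functions and the invariance of\\ codimension-two spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected, closed, oriented smooth $p$-manifold $M\subset\RR^{p+2}$ inherits a spin structure. Ding, Liu, Wang and Yao proved that a diffeomorphism of $M$ preserves this structure if it extends to a homeomorphism of $\RR^{p+2}$. Their proof depends on the uniqueness of topological normal bundles. We give a short proof from Alexander duality and Pontryagin's description of $\pi_{p+2}(S^{p+1})=\ZZ_2$.

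We then deduce their index bounds for the extendable mapping classes of surfaces in $\RR^4$ and of $p$-tori in $\RR^{p+2}$.
\end{abstract}

\section{Introduction}

Let $\imath:M\hookrightarrow\RR^{p+2}$ be a smooth embedding of a connected, closed, oriented manifold of dimension $p\geq1$. We usually identify $M$ with its image. Write $\mcg(M)$ for the group of topological isotopy classes of orientation-preserving homeomorphisms of $M$. The \emph{extendable subgroup} $\esg(\imath)$ consists of the classes that contain the restriction of an orientation-preserving homeomorphism of $\RR^{p+2}$.

To bound the index of $\esg(\imath)$, Ding, Liu, Wang and Yao \cite{DLWY} use a spin structure $\sigma_M$ determined by a Seifert hypersurface of $M$ (Definition \ref{def-spin}); their notation for it is $\imath^\sharp(\varsigma^{p+2})$. Their central result is that $\sigma_M$, although defined by tangent vectors, is preserved by ambient homeomorphisms. We prove it in the following form.

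\begin{theorem}\label{main}
Let $M,M'\subset\RR^{p+2}$ be connected, closed, oriented smooth submanifolds of dimension $p\geq1$. Then $(M,\sigma_M)$ is a spin boundary. If $h$ is a homeomorphism of $\RR^{p+2}$ with $h(M)=M'$, and $h|_M:M\to M'$ is homotopic to an orientation-preserving diffeomorphism $\tau$, then
$$\tau^*\sigma_{M'}=\sigma_M.$$
\end{theorem}

The case where $M=M'$, $h|_M=\tau$ and $h$ preserves orientation is \cite[Proposition 1.1]{DLWY}. The proof there first turns $h$ into a bundle map near $M$. This step quotes the uniqueness of normal bundles, due to Kirby and Siebenmann \cite{KS} and, in dimension four, to Freedman and Quinn \cite[Section 9.3]{FQ}. One then compares $w_2$ on two doubles of the exterior. For surfaces there is also a route through the work of Kirby and Taylor \cite{KT}, recently set out by Lehman and Lewis \cite[Section 2]{LL}. It applies in more general $4$-manifolds, and it uses topological spin structures together with the normal bundles of \cite{FQ}.

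Our proof does not modify $h$, and it is the same in all dimensions $p\geq2$. Write $M$ as the zero set of a continuous function $\varphi:S^{p+2}\to\CC$. Given $f:M\to S^{p-1}$, extend it to $\tilde f:S^{p+2}\to\RR^p$, and ask whether
$$(\tilde f,\varphi):S^{p+2}\longrightarrow\RR^{p+2}\setminus\{0\}$$
is null-homotopic. Any two admissible functions $\varphi_0,\varphi_1$ are joined, up to conjugation, by $\varphi_0^{1-t}\varphi_1^t$, so the answer is a topological invariant. By Pontryagin's theorem, the answers for the various $f$ determine $\sigma_M$.

\begin{remark}
Testing a framing on curves, with values in $\pi_{n}(S^{n-1})$, is Pontryagin's idea \cite{Po}. Browder's construction of the Kervaire form \cite{Br} is the model for describing such invariants by homotopy theory. Konstantis \cite{Ko} studies the $\ZZ_2$-valued function on $[M,S^{p-1}]$ given by an abstract spin structure. The step contributed here is to compute such a function from $\varphi$, which makes invariance under $h$ immediate.
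\end{remark}

The applications below are also results of \cite{DLWY}. Let $F_g$ be the closed oriented surface of genus $g\geq1$.

\begin{theorem}\label{surface}
Every smooth embedding $\imath:F_g\hookrightarrow\RR^4$ satisfies
$$[\mcg(F_g):\esg(\imath)]\geq 2^{2g-1}+2^{g-1}.$$
\end{theorem}

Hirose's theorem \cite{Hi} shows that unknotted surfaces attain this bound.

\begin{cor}\label{never}
Some element of $\mcg(F_g)$ lies outside $\esg(\imath)$ for all smooth embeddings $\imath:F_g\hookrightarrow\RR^4$.
\end{cor}

\begin{theorem}\label{torus}
If a smooth embedding $\imath:T^p\hookrightarrow\RR^{p+2}$ induces a spin structure other than the Lie-group one, then
$$[\mcg(T^p):\esg(\imath)]\geq 2^p-1.$$
The index equals $2^p-1$ for every unknotted embedding.
\end{theorem}

For the last assertion we quote, as \cite{DLWY} does, an earlier construction that extends certain linear automorphisms \cite{DE}; we do not simplify that construction. The other input of \cite{DLWY}, Hatcher's computation of $\mcg(T^p)$ \cite{Ha}, is replaced by a short lemma based on local contractibility.

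Section \ref{sec-prelim} fixes conventions and states Pontryagin's theorem. Section \ref{sec-main} contains the whole proof of Theorem \ref{main}. Surfaces are treated in Section \ref{sec-surface} and tori in Section \ref{sec-torus}.

\section{Preliminaries on framed loops}\label{sec-prelim}

Let $M$ be a connected, oriented smooth manifold of dimension $p\geq2$. A \emph{framed loop} is a loop $e$ in the bundle of positive bases of $TM$. A spin structure is a class $\sigma$ in the first $\ZZ_2$-cohomology of this bundle that is nonzero on a fibre \cite{Mi}. In the language of trivializations, $\sigma(e)=0$ means that $e$ is the stable trivialization prescribed by $\sigma$ along the underlying loop. The spin structure $\varsigma$ of $\RR^n$, $n\geq3$, assigns to $e$ its class in $\pi_1(\GL^+(n,\RR))=\ZZ_2$.

Two spin structures differ by an element of $H^1(M;\ZZ_2)$, and embedded circles generate $H_1(M;\ZZ_2)$. Hence \emph{two spin structures are equal if they agree on one framing of $TM$ along each embedded circle}.

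Suppose that $f:M\to S^{p-1}$ is continuous, that a fibre $\alpha=f^{-1}(y)$ is a single circle, and that $f$ is a smooth submersion near $\alpha$. A framed loop $e=(v_0,\dots,v_{p-1})$ along $\alpha$ is \emph{adapted to $f$} if $v_0$ is tangent to $\alpha$ and $df(v_1),\dots,df(v_{p-1})$ is a constant basis of $T_yS^{p-1}$. Every embedded circle in $M$ has trivial normal bundle. Collapsing the complement of a tubular neighborhood therefore exhibits it as such a fibre of a smooth map $f$, and so it carries an adapted framing.

We use the classical computation of the first stable stem. Regard $S^n$ as $\RR^n\cup\{\infty\}$.

\begin{theorem}[Pontryagin {\cite[Chapter IV]{Po}; see also \cite[Section 1]{Ko}}]\label{pontryagin}
Let $n\geq4$, and let $e$ be a framed loop in $\RR^n$ adapted to a map $G:S^n\to S^{n-1}$. Then
$$[G]=\varsigma(e)+1\quad\text{in }\pi_n(S^{n-1})=\ZZ_2.$$
\end{theorem}

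\section{Invariance of the induced spin structure}\label{sec-main}

Put $n=p+2$, and let $M\subset\RR^n$ be as in Theorem \ref{main}. Choose a \emph{Seifert hypersurface}, that is, a compact oriented smooth hypersurface $\Sigma\subset\RR^n$ with boundary $M$; its existence is classical \cite[Chapter VIII]{Ki}. Let $W$ be the inward normal of $M$ in $\Sigma$. Let $H$ be the unit normal of $\Sigma$ for which $(e,W,H)$ is positive whenever $e$ is a positive basis of $TM$.

\begin{definition}[\cite{DLWY}]\label{def-spin}
The \emph{induced spin structure} $\sigma_M$ is the one whose sum with the normal framing $(W,H)$ is $\varsigma$. For $p\geq2$ this reads
$$\sigma_M(e)=\varsigma(e,W,H).$$
\end{definition}

We need not know in advance that $\sigma_M$ is independent of $\Sigma$, since this is the case $h=\id$ of the proof below. In the same way, $H$ and $\varsigma$ induce a spin structure on $\Sigma$, and its boundary is $\sigma_M$. This is the first assertion of Theorem \ref{main}. It also settles the case $p=1$, because a circle has only one bounding spin structure. Assume from now on that $p\geq2$.

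By Alexander duality, $H_1(S^n\setminus M;\ZZ)\cong H^p(M;\ZZ)\cong\ZZ$.

\begin{definition}
A \emph{defining function} for $M$ is a continuous map $\varphi:S^n\to\CC$ with $\varphi^{-1}(0)=M$ that induces an isomorphism $H_1(S^n\setminus M;\ZZ)\to H_1(\CC\setminus\{0\};\ZZ)$.
\end{definition}

The hypersurface $\Sigma$ provides one. Take a tubular neighborhood $N=M\times D^2$, with $D^2\subset\CC$, such that $\Sigma\cap N=M\times[0,1]$ and $W,H$ correspond to $1,i$. Collapsing onto the interval factor of a bicollar of $\Sigma$ gives a map $S^n\setminus\mathring N\to S^1$. On $\partial N=M\times S^1$ this map is homotopic to the projection, so after a homotopy it equals the projection there. Extend it over $N$ by
$$\varphi_\Sigma(x,z)=z.$$
The result sends a meridian to a generator. It thus induces a surjection $\ZZ\to\ZZ$ on first homology, and is a defining function.

Now let $f:M\to S^{p-1}$ be continuous. Choose a continuous extension $\tilde f:S^n\to\RR^p$, by Tietze's theorem, and any defining function $\varphi$. As $\tilde f$ has no zero on $M$ and $\varphi$ has none elsewhere, we get a map
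$$(\tilde f,\varphi):S^n\longrightarrow(\RR^p\times\CC)\setminus\{0\}\simeq S^{n-1}.$$
Define $Q_M(f)\in\ZZ_2$ to be $0$ if this map is null-homotopic, and $1$ otherwise.

\begin{lemma}\label{welldefined}
$Q_M(f)$ depends only on the subset $M\subset S^n$ and the homotopy class of $f$.
\end{lemma}

\begin{proof}
Let $(\tilde f_0,\varphi_0)$ and $(\tilde f_1,\varphi_1)$ be choices for the two ends of a homotopy $f_t$. Tietze's theorem, applied to $(S^n\times\{0,1\})\cup(M\times[0,1])$, extends $f_t$ to a homotopy $\tilde f_t$ from $\tilde f_0$ to $\tilde f_1$.

Conjugating $\varphi_1$ composes $(\tilde f_1,\varphi_1)$ with a reflection, and does not affect whether it is null-homotopic. So we may assume that $\varphi_0$ and $\varphi_1$ induce the same isomorphism on $H_1$. Then $\varphi_1/\varphi_0:S^n\setminus M\to\CC\setminus\{0\}$ is trivial on $\pi_1$, and has a continuous logarithm $\lambda$. Set
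$$\varphi_t=\exp(t\lambda)\,\varphi_0\ \text{ on }S^n\setminus M,\qquad \varphi_t=0\ \text{ on }M.$$
This is continuous on $S^n\times[0,1]$, however $\lambda$ behaves near $M$, because
$$|\varphi_t|=|\varphi_0|^{1-t}|\varphi_1|^t\leq\max(|\varphi_0|,|\varphi_1|).$$
The zero set of $\varphi_t$ is $M$, where $\tilde f_t$ does not vanish. Thus $(\tilde f_t,\varphi_t)$ is a homotopy in $(\RR^p\times\CC)\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{detect}
If $f:M\to S^{p-1}$ is smooth and $e$ is adapted to $f$, then $Q_M(f)=\sigma_M(e)+1$.
\end{lemma}

\begin{proof}
Let $e=(v_0,\dots,v_{p-1})$ lie along $\alpha=f^{-1}(y)$. Use $\varphi_\Sigma$, and choose $\tilde f$ with $\tilde f(x,z)=f(x)$ on $N$. Let $G:S^n\to S^{n-1}$ be $(\tilde f,\varphi_\Sigma)$ divided by its norm. On $N$ we have
$$G(x,z)=\frac{(f(x),z)}{\sqrt{1+|z|^2}}.$$
The second component of $G$ vanishes only on $M$, so $G^{-1}(y,0)=\alpha$. Along $\alpha$, the differential $dG$ sends $v_j$ to $(df(v_j),0)$, $W$ to $(0,1)$, and $H$ to $(0,i)$. Hence $(e,W,H)$ is adapted to $G$, and Theorem \ref{pontryagin} gives $[G]=\varsigma(e,W,H)+1$.
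\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $h$ to $S^n$ by fixing $\infty$. Given an embedded circle in $M'$, choose a smooth $f:M'\to S^{p-1}$ with an adapted framing $e$ along that circle. If $\varphi$ is a defining function for $M'$, then $\varphi\circ h$ is one for $M$. Moreover $(\tilde f\circ h,\varphi\circ h)=(\tilde f,\varphi)\circ h$ is null-homotopic exactly when $(\tilde f,\varphi)$ is. By Lemma \ref{welldefined},
$$Q_{M'}(f)=Q_M(f\circ h|_M)=Q_M(f\circ\tau).$$
The framed loop $\tau_*^{-1}e$ is adapted to $f\circ\tau$, so Lemma \ref{detect} turns this into $\sigma_{M'}(e)=\sigma_M(\tau_*^{-1}e)$. Since the circle was arbitrary, $\tau^*\sigma_{M'}=\sigma_M$.
\end{proof}

The applications use the theorem in the following way.

\begin{cor}\label{orbit}
The index $[\mcg(M):\esg(\imath)]$ is at least the number of spin structures of the form $\tau^*\sigma_M$, with $\tau$ an orientation-preserving diffeomorphism of $M$.
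\end{cor}

\begin{proof}
If two such diffeomorphisms satisfy $[\tau_1\tau_2^{-1}]\in\esg(\imath)$, then $\tau_1\tau_2^{-1}$ fixes $\sigma_M$ by Theorem \ref{main}. Hence $\tau_1^*\sigma_M=\tau_2^*\sigma_M$.
\end{proof}

\section{Surfaces in $\RR^4$}\label{sec-surface}

We recall the standard description of spin structures on $F_g$ (\cite{Jo}, \cite[Chapter IV and Appendix]{Ki}). They correspond bijectively, and equivariantly under orientation-preserving diffeomorphisms, to the functions $q:H_1(F_g;\ZZ_2)\to\ZZ_2$ satisfying
$$q(x+y)=q(x)+q(y)+x\cdot y.$$
A structure bounds if and only if its form has Arf invariant zero. This holds if and only if the form has exactly $b_g=2^{2g-1}+2^{g-1}$ zeros.

\begin{proof}[Proof of Theorem \ref{surface}]
Let $q$ be the form of the induced structure. It has $b_g$ zeros, by Theorem \ref{main}. Each class $c\in H_1(F_g;\ZZ_2)$ is represented by a simple closed curve, and the Dehn twist $D_c$ about that curve acts by $x\mapsto x+(x\cdot c)c$. If $q(c)=0$, then
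\begin{equation}\label{twist}
q(D_cx)=q(x)+(x\cdot c)\,q(c)+(x\cdot c)^2=q(x)+x\cdot c.
\end{equation}
The intersection form is nonsingular, so the $b_g$ zeros of $q$ give $b_g$ different forms in its orbit. Apply Corollary \ref{orbit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{never}]
Fix a bounding form $q$. Every form can be written $x\mapsto q(x)+x\cdot c=q(x+c)+q(c)$ for some $c$. Counting zeros shows that it bounds only if $q(c)=0$. By \eqref{twist}, the orientation-preserving diffeomorphisms therefore permute the $b_g>1$ bounding structures transitively. In a finite transitive permutation group the average number of fixed points is one, and here the identity has more than one. So some diffeomorphism fixes no bounding structure. By Theorem \ref{main}, its class lies in no $\esg(\imath)$.
\end{proof}

\section{Tori in $\RR^{p+2}$}\label{sec-torus}

Write $T^p=\RR^p/\ZZ^p$. The Lie-group spin structure $\sigma_0$ is the one given by a constant framing.

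The \emph{standard embedding} $\imath_p$ has image in $\RR^{p+1}\subset\RR^{p+2}$ and is defined inductively. Start with a round circle in $\RR^2$. Place the previous torus in an open half-space of $\RR^p$, and revolve it in $\RR^{p+1}$ about the boundary of that half-space; coordinates are given in \cite[Example 3.1]{DE}. An embedding is \emph{unknotted} if it has the form $\gamma\circ\imath_p\circ\delta$, for diffeomorphisms $\gamma$ of $\RR^{p+2}$ and $\delta$ of $T^p$.

The upper bound for unknotted embeddings uses two published results.
\begin{itemize}
\item[(A)] There is a nonzero class in $H^1(T^p;\ZZ_2)$ such that every element of $\SL(p,\ZZ)$ fixing it extends over $\imath_p$ to a compactly supported diffeomorphism of $\RR^{p+2}$ \cite[Theorem 1.5 of the arXiv version]{DE}.
\item[(B)] Every homeomorphism of a closed manifold that is sufficiently $C^0$-close to the identity is isotopic to the identity \cite{Ce,EK}.
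\end{itemize}

The next lemma could also be deduced from Lawson's theorem \cite{La} that a homeomorphism of $T^p$ homotopic to the identity is pseudo-isotopic to it. We give a direct argument in the same spirit. The passage to $\tau\times\id_{S^1}$ is borrowed from the case $p=4$ in \cite{DLWY}.

\begin{lemma}\label{kernel}
A homeomorphism $\tau$ of $T^p$ that is homotopic to the identity extends over every smooth embedding $T^p\hookrightarrow\RR^{p+2}$ to a compactly supported homeomorphism.
\end{lemma}

\begin{proof}
We first show that $\tau\times\id_{S^1}$ is isotopic to the identity of $T^{p+1}$. Write $\tau(x)=x+u(x)$, with $u:T^p\to\RR^p$ continuous. Let $\varepsilon_1,\dots,\varepsilon_{p+1}$ be the standard basis. For an integer $k\geq2$, let $B$ be the matrix with columns
$$k\varepsilon_1+\varepsilon_2,\quad\dots,\quad k\varepsilon_p+\varepsilon_{p+1},\quad \varepsilon_1.$$
These generate $\ZZ^{p+1}$, so $B$ is an automorphism of $T^{p+1}$. Its upper left $p\times p$ block $C$ satisfies $\|C-kI\|\leq1$, whence $\|C^{-1}\|\leq1/(k-1)$. Put $w=C^{-1}u$, with last coordinate $w_p$, so that $B(w,0)=(u,w_p)$. The homeomorphisms
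$$\psi_t(x,s)=(\tau(x),\,s+t\,w_p(x)),\qquad 0\leq t\leq1,$$
form an isotopy from $\tau\times\id$ to $\psi_1(x,s)=(x,s)+B(w(x),0)$. The conjugate $B^{-1}\psi_1B$ moves each point by at most $\max|w|\leq\max|u|/(k-1)$. For large $k$ it is isotopic to the identity by (B). Hence so are $\psi_1$ and $\tau\times\id$.

Now take a tubular neighborhood $T^p\times D^2$. Use $\tau\times\id$ on the part of radius at most $\frac12$, run the isotopy through the tori of radius $r\in[\frac12,1]$, and extend by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
For $p=1$ the group $\mcg(T^1)$ is trivial, so let $p\geq2$. The group $\SL(p,\ZZ)$ takes constant framings to constant framings, and hence fixes $\sigma_0$. It is transitive on the nonzero classes $a\in H^1(T^p;\ZZ_2)$. The $2^p-1$ structures $\sigma_0+a$ thus form a single orbit, and Corollary \ref{orbit} gives the lower bound.

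Conjugation by $\delta$ is an automorphism of $\mcg(T^p)$ that carries $\esg(\gamma\circ\imath_p\circ\delta)$ onto $\esg(\imath_p)$. So for the last assertion it suffices to treat $\imath_p$. Revolving a disk along with the initial circle gives a Seifert hypersurface $D^2\times T^{p-1}$. Let $e$ be the constant framing along $\partial D^2\times\{*\}$. Then $(e,W,H)$ differs from a framing that extends over the disk by one full rotation in the tangent plane of the disk. The induced structure therefore takes the value $1$ on $e$, whereas $\sigma_0(e)=0$. Hence the lower bound applies to $\imath_p$.

Finally, consider the map $\mcg(T^p)\to\SL(p,\ZZ)$ given by the action on $H_1$. Since $T^p$ is aspherical, its kernel consists of classes homotopic to the identity, and so lies in $\esg(\imath_p)$ by Lemma \ref{kernel}. By (A), the image of $\esg(\imath_p)$ contains a subgroup of index $2^p-1$. Thus $[\mcg(T^p):\esg(\imath_p)]\leq2^p-1$.
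\end{proof}

\begin{thebibliography}{DLWY}

\bibitem[Br]{Br} W.~Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. \textbf{90} (1969), 157--186.

\bibitem[\v Ce]{Ce} A.~V.~\v Cernavski\u\i, \emph{Local contractibility of the group of homeomorphisms of a manifold}, Math. USSR-Sb. \textbf{8} (1969), 287--333.

\bibitem[DE]{DE} F.~Ding, Y.~Liu, S.~Wang and J.~Yao, \emph{Extending $T^p$ automorphisms over $\RR^{p+2}$ and realizing DE attractors}, Discrete Contin. Dyn. Syst. \textbf{32} (2012); arXiv:0811.4032.

\bibitem[DLWY]{DLWY} F.~Ding, Y.~Liu, S.~Wang and J.~Yao, \emph{Spin structures and codimension-two homeomorphism extensions}, Math. Res. Lett. \textbf{19} (2012); arXiv:0910.4949.

\bibitem[EK]{EK} R.~D.~Edwards and R.~C.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

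\bibitem[Ha]{Ha} A.~E.~Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. \textbf{32}, Part 1 (1978), 3--21.

\bibitem[Hi]{Hi} S.~Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. \textbf{2} (2002), 791--824.

\bibitem[Jo]{Jo} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980), 365--373.

\bibitem[Ki]{Ki} R.~C.~Kirby, \emph{The topology of 4-manifolds}, Lecture Notes in Math. 1374, Springer, 1989.

\bibitem[KS]{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Normal bundles for codimension 2 locally flat imbeddings}, Lecture Notes in Math. 438, Springer, 1975, 310--324.

\bibitem[KT]{KT} R.~C.~Kirby and L.~R.~Taylor, \emph{Pin structures on low-dimensional manifolds}, London Math. Soc. Lecture Note Ser. 151, 1990, 177--242.

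\bibitem[Ko]{Ko} P.~Konstantis, \emph{A counting invariant for maps into spheres and for zero loci of sections of vector bundles}, arXiv:1911.03214.

\bibitem[La]{La} T.~Lawson, \emph{Homeomorphisms of $B^k\times T^n$}, Proc. Amer. Math. Soc. \textbf{56} (1976), 349--350.

\bibitem[LL]{LL} J.~Lehman and T.~Lewis, \emph{Flexible algebraic curves and fake vanishing cycles}, arXiv:2611.31551.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Spin structures on manifolds}, Enseign. Math. \textbf{9} (1963), 198--203.

\bibitem[Po]{Po} L.~S.~Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser. 2, \textbf{11} (1959), 1--114.

\end{thebibliography}

\end{document}
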